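\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The exact rate in the large sieve for random walks on $SL(n,\Zz)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

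\begin{abstract}
The large sieve shows that the $k$-th step of a random walk on $SL(n,\Zz)$, $n\geq 3$, has reducible characteristic polynomial with exponentially small probability. We replace this bound by an asymptotic formula when the steps are the elementary matrices with off-diagonal entry at most $m$ in absolute value, for any fixed $m\geq m_0(n)$. The probability is asymptotic to $2\varrho^k$, where $\varrho$ is the spectral radius of the walk on the rational projective space, and so is the probability that the Galois group is not $\Sy_n$. For all $m\geq 1$, we show that the exponent of decay is $\gg n^{-2}$. Under the Generalized Riemann Hypothesis, the exponent for reducibility has order exactly $n^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the monic integral polynomials of degree $n\geq 3$ with coefficients bounded by $H$. Gallagher~\cite{gallagher} used the large sieve to show that the proportion whose Galois group is not $\Sy_n$ is at most about $H^{-1/2}$. The true order is $H^{-1}$, the same as for polynomials with a rational root~\cite{chela}. This was conjectured by van der Waerden and proved by Bhargava~\cite{bhargava}. So the sieve saves a power of $H$, but it does not find the right one.

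There is a parallel problem for matrices. Let $G=SL(n,\Zz)$ with $n\geq 3$, and let $S=S^{-1}$ be a finite generating set. Let $X_k$ be the product of $k$ independent uniform elements of $S$, and put $\chi_k=\det(T-X_k)$. Rivin~\cite{rivin} showed that $\chi_k$ is usually irreducible. Kowalski~\cite[Th. 1.2 and \S 9]{kowalski} proved that almost surely it is reducible for only finitely many $k$. His proof gives
\begin{equation}\label{eq-kow}
\proba(\chi_k\text{ is reducible})\ll k\exp(-\alpha k/n^2),
\end{equation}
where $e^{-\alpha}<1$ is the supremum over $q$ of the norm of the averaging operator of $S$ on functions of mean zero on $SL(n,\Zz/q\Zz)$.

This has been extended to Galois groups of random elements of arithmetic groups by Jouve, Kowalski and Zywina~\cite{jkz}, and of general linear groups by Lubotzky and Rosenzweig~\cite{lr}. Becker and Breuillard~\cite{bb1,bb2} have obtained spectral gaps and anti-concentration bounds which are uniform in the generators. These works give upper bounds. To our knowledge, the true exponential rate in~(\ref{eq-kow}) has not been determined for any generating set.

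Here we determine it, together with the leading constant, for a natural family of generating sets. Let $E_{ij}(a)$ be the elementary matrix with entry $a$ in position $(i,j)$, and let
$$
S_m=\{E_{ij}(a)\,\mid\, i\not=j,\ 1\leq |a|\leq m\}.
$$
Let $Y$ be the set of all lines and all hyperplanes of $\Qq^n$, which consists of two $G$-orbits. We denote by $\varrho=\varrho(S)$ the norm of the averaging operator of $S$ on $\ell^2(Y)$, and by $\kappa\in\{1,2\}$ the number of orbits on which the norm equals $\varrho$. If $S$ is stable under transposition, as $S_m$ is, then $\kappa=2$.

\begin{theorem}\label{th-exact}
For every $n\geq 3$ there exists $m_0$ with the following property. Let $m\geq m_0$, and let $S=S_m$, or more generally let $S\supset S_m$ be a finite symmetric set with $|S\setminus S_m|\leq m/m_0$. Then there exists $\theta<\varrho$ such that
\begin{align*}
\proba(\chi_k\text{ is reducible})&=\kappa\varrho^k+O(\theta^k),\\
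\proba(\Gal(\chi_k)\not=\Sy_n)&=\kappa\varrho^k+O(\theta^k).
\end{align*}
Outside an event of probability $O(\theta^k)$, either $\Gal(\chi_k)=\Sy_n$, or $\chi_k$ is the product of $T\pm 1$ and a polynomial with Galois group $\Sy_{n-1}$. Moreover $\varrho(S_m)\to 1-1/n$ as $m\to+\infty$.
\end{theorem}

This is the analogue of van der Waerden's conjecture for these walks, in asymptotic form. It also makes the transience in Kowalski's theorem exact: the last time at which the characteristic polynomial is reducible exceeds $k$ with probability $\asymp\varrho^k$.

Every finite generating set is contained in one to which the theorem applies, and the formula also holds for suitably weighted walks on $S_1$ (Example~\ref{ex-weights}). Some hypothesis on $S$ is necessary, because the formula is false for general generating sets (Example~\ref{ex-false}).

We do \emph{not} prove the asymptotic formula for the uniform walk on $S_1$. For that walk, the explicit bound of~\cite[\S 9]{kowalski} is of the form $\exp(-ck/n^5)$. Inserting in~(\ref{eq-kow}) the estimate $\alpha\gg 1/n$, which goes back to Kassabov~\cite{kassabov}, gives $\exp(-ck/n^3)$. We improve this as follows.

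\begin{theorem}\label{th-dim}
There is an absolute constant $c>0$ such that, for all $n\geq 3$ and $m\geq 1$, the walk defined by $S_m$ satisfies
$$
(1-1/n)^k\leq \proba(\chi_k\text{ is reducible})\leq \proba(\Gal(\chi_k)\not=\Sy_n)\ll \exp(-ck/n^2).
$$
Assume the Riemann Hypothesis for Dedekind zeta functions. Then $\proba(\chi_k\text{ is reducible})$ is $\ll\exp(-ck/n)$ for $S_m$, and it is $\ll\exp(-\alpha k/(4n))$ for every finite symmetric generating set.
\end{theorem}

The idea behind Theorem~\ref{th-exact} is the following. To detect a probability of size $\varrho^k$, a sieve needs moduli far beyond the range in which the walk is equidistributed. We show that in this larger range the law of $X_k$ is close to a signed combination of products of Haar measures of vector stabilizers. Each product can be sieved separately. Those which force a rational eigenvalue are counted by a trace on $\ell^2(Y)$, and this trace is the main term.

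This principle is the subject of Section~\ref{sec-principle}. Section~\ref{sec-long} provides the expansion estimate that it requires, by the method of Bourgain and Gamburd~\cite{bg}. Section~\ref{sec-examples} contains the proof of Theorem~\ref{th-exact} and the two examples, and Section~\ref{sec-dim} the proof of Theorem~\ref{th-dim}. The local densities are computed in the Appendix.

\medskip
\textbf{Notation.} The letter $\ell$ denotes a prime, and $G_q=SL(n,\Zz/q\Zz)$. A \emph{pair} is an ordered pair $e=(i,j)$ of distinct indices. Products of measures are convolutions, a group element is identified with its Dirac mass, and $|\nu|$ is the total variation of $\nu$. In estimates involving $k$, the implied constants may depend on $n$ and on the law of the steps, and we may always assume that $k$ is large.

\section{A large sieve with a main term}\label{sec-principle}

We embed $G$ in the compact group $\hat G=\prod_\ell G_\ell$, with Haar probability measure $u$. For $L$ large, let $\Lb$ be the set of primes in $(L,2L]$. For a signed measure $\nu$ on $\hat G$, let $\|\nu\|_L$ be the largest norm of convolution by $\nu$ on $\ell^2(G_{\ell\ell'})$, over distinct $\ell,\ell'\in\Lb$, and put
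$$
\|\nu\|=\limsup_{L\to+\infty}\|\nu\|_L.
$$
These seminorms are submultiplicative and bounded by $|\nu|$. The image of $\nu$ in $G_{\ell\ell'}$ has $\ell^2$-norm at most $\|\nu\|_L$. Hence a function $f$ which factors through $G_{\ell\ell'}$ satisfies
\begin{equation}\label{eq-cs}
|\nu(f)|\leq (2L)^{n^2}\|\nu\|_L\|f\|_\infty.
\end{equation}

For $y\in Y$, let $H_y\subset G$ be the stabilizer of a primitive vector, or linear form, defining $y$. Let $H_{y,\ell}\subset G_\ell$ be the stabilizer of its reduction, and let $u_y$ be the Haar probability measure of $\prod_\ell H_{y,\ell}$. The group $H_{y,\ell}$ is generated by elements of order $\ell$, and the only line or hyperplane that it fixes is the reduction of $y$. Therefore
\begin{equation}\label{eq-orbits}
\text{every other orbit of $H_{y,\ell}$ on lines or hyperplanes has at least $\ell$ elements.}
\end{equation}

Let $\mathcal{A}$ be the algebra of measures generated by $G$, $u$ and the $u_y$. Since $\gamma u_y=u_{\gamma y}\gamma$, it is spanned by $G$, $u$ and the \emph{chains}
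\begin{equation}\label{eq-chain}
u_{y_1}\cdots u_{y_s}\gamma,\qquad s\geq 1,\quad y_i\in Y,\quad \gamma\in G.
\end{equation}
Let $\pi$ be the representation of $G$ on $\ell^2(Y)$. Put $\pi(u)=0$, and let $\pi(u_y)$ be the orthogonal projection onto the line spanned by $\delta_y$. This extends $\pi$ to $\mathcal{A}$, and
\begin{equation}\label{eq-pi}
\|\pi(\nu)\|\leq\|\nu\|.
\end{equation}
Indeed, for $f$ finitely supported on $Y$, let $f_\ell$ be its push-forward modulo $\ell$, which has the same norm when $\ell$ is large. By~(\ref{eq-orbits}), we have $\|\nu f_\ell-(\pi(\nu)f)_\ell\|\to 0$ as $\ell\to+\infty$ when $\nu$ is one of the generators of $\mathcal{A}$. The same then holds for any polynomial expression in the generators, and both assertions follow.

\begin{proposition}\label{pr-main}
Let $n\geq 3$ and $\eps,\beta\in(0,1)$. There exists $\eta\in(0,\beta]$ with the following property. Let the steps of the walk have a finitely supported symmetric law $\mu$, and assume that
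$$
\mu^N=B+D+R
$$
for some $N\geq 1$, where
\begin{itemize}
\item $B$ is a finitely supported non-negative measure on $G$ with $|B|\leq\beta$;
\item $D$ is a finite combination of $u$ and the $u_y$, with non-negative coefficients of sum $\leq 1$;
\item $\|R\|<\eta$.
\end{itemize}
Put $\theta=(5\beta^{1-\eps})^{1/N}$. Then the spectrum of $\pi(\mu)$ outside $[-\theta,\theta]$ consists of at most $\rank\pi(D)$ eigenvalues $\lambda$, counted with multiplicity, and
\begin{equation}\label{eq-main}
\proba(\chi_k(1)\chi_k(-1)=0)=\sum_{|\lambda|>\theta}\lambda^k+O(\theta^k).
\end{equation}
Outside an event of probability $O(\theta^k)$, either $\Gal(\chi_k)=\Sy_n$, or $\chi_k$ is the product of $T\pm1$ and a polynomial with Galois group $\Sy_{n-1}$.
\end{proposition}

As in~\cite{gallagher}, we use the sieve in the form of a variance estimate, but we center it differently according to whether $\pm1$ is an eigenvalue.

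For $x\in\hat G$, let $\phi_\ell(x)$ be $1$ if $x$ has an eigenvalue $\pm1$ modulo $\ell$, and $0$ otherwise. Consider the euclidean space with orthonormal basis indexed by the partitions of $n$. Let $t_\ell(x)$ be the basis vector given by the factorization type of $\det(T-x)$ modulo $\ell$ if this polynomial is squarefree, and $0$ otherwise. Let $a$ and $b$ be the vectors giving the distribution of cycle types in $\Sy_n$ and in its subgroup $\Sy_{n-1}$. We define
$$
\Phi=\frac1{|\Lb|}\sum_{\ell\in\Lb}\phi_\ell,\qquad
\Psi=\Bigl|\frac1{|\Lb|}\sum_{\ell\in\Lb}\psi_\ell\Bigr|^2,\qquad\text{where }\ \psi_\ell=t_\ell-(1-\phi_\ell)a-\phi_\ell b.
$$
Both are averages of bounded functions to which~(\ref{eq-cs}) applies.

\begin{lemma}\label{lm-chain}
Let $\nu$ be $u$, or a chain~\emph{(\ref{eq-chain})} in which $\gamma$ and the $y_i$ have integral coordinates bounded by $L^A$. Then
$$
\nu(\Phi)=\Tr\pi(\nu)+O(L^{-1/2}),\qquad \nu(\Psi)\ll L^{-1/2},
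$$
where the implied constants depend only on $n$ and $A$.
\end{lemma}

\begin{proof}
Call a chain \emph{closed} if $y_1=\cdots=y_s=\gamma y_1$. The trace of $\pi(\nu)$ is $1$ if $\nu$ is a closed chain, and $0$ otherwise. We claim that
\begin{equation}\label{eq-means}
\nu(\phi_\ell)=\Tr\pi(\nu)+O(1/\ell),\qquad \nu(\psi_\ell)=O(1/\ell)
\end{equation}
for all but $O(1)$ primes in $\Lb$. The lemma follows from this, because reductions modulo distinct primes are independent under $\nu$, and $|\Lb|\gg L/\log L$.

For $u$ and for closed chains,~(\ref{eq-means}) is contained in Lemma~\ref{lm-local}. For any other chain, an element with law $\nu$ reduces modulo $\ell$ to $h_1g$, where $g=h_2\cdots h_s\gamma$ and the $h_i$ are independent and uniform in $H_{y_i,\ell}$. By Lemma~\ref{lm-local}, it suffices to show that $g$ fixes $y_1$ modulo $\ell$ with probability at most $1/\ell$.

If all the $y_i$ are equal, then $\gamma y_1\not=y_1$. This remains true modulo all but $O(1)$ primes of $\Lb$, and the probability is then zero. Otherwise, let $i$ be the first index with $y_i\not=y_1$, and discard the $O(1)$ primes modulo which $y_i=y_1$. By~(\ref{eq-orbits}), the point $h_i^{-1}\cdots h_2^{-1}y_1$ takes each value with probability at most $1/\ell$. Applying further independent group elements preserves this property, so it holds for $g^{-1}y_1$.
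\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-main}]
Put $\sigma=\beta^{1-\eps}$, and choose $\eta\leq\beta$ such that $2\eta^\eps(2/\sigma)^{2n^2}\leq\sigma$. Write $k=rN+k_0$ with $0\leq k_0<N$, and take $L=(2/\sigma)^{2r}$. Then $\log L\asymp k$, and $\|R\|_L\leq\eta$ for large $k$. Telescoping gives
\begin{equation}\label{eq-split}
\mu^k=(B+R)^r\mu^{k_0}+Z,\qquad Z=\sum_{j=0}^{r-1}(\mu^N-D)^jD\,\mu^{k-(j+1)N}.
\end{equation}

Let $f$ be $\Phi$ or $\Psi$, and expand $(B+R)^r$. Since $|R|\leq 3$, the terms with at least $(1-\eps)r$ factors $B$ have total variation at most $(4\sigma)^r$ altogether. The other terms have more than $\eps r$ factors $R$, so their sum has seminorm $\|\cdot\|_L$ at most $(2\eta^\eps)^r$. By~(\ref{eq-cs}) and the choice of $\eta$, we get
$$
\mu^k(f)=Z(f)+O((4\sigma)^r).
$$
The measure $Z$ is a combination of $u$ and of chains with coordinates bounded by $e^{O(k)}=L^{O(1)}$, and the absolute values of its coefficients add up to at most $2^r$. Since $2^rL^{-1/2}=\sigma^r$, Lemma~\ref{lm-chain} yields
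\begin{equation}\label{eq-moments}
\expect(\Phi(X_k))=\Tr\pi(Z)+O(\theta^k),\qquad \expect(\Psi(X_k))\ll\theta^k.
\end{equation}

We now evaluate the trace. The operator $M=\pi(\mu)$ is self-adjoint, and $\|M^N-\pi(D)\|\leq2\sigma$ by~(\ref{eq-pi}). So the spectral subspace of $M$ defined by $|\lambda|^N>2\sigma$ meets $\ker\pi(D)$ trivially, and its dimension is at most $\rank\pi(D)$. Let $M_0$ be the corresponding part of $M$. Both $M_0^k$ and, by~(\ref{eq-split}), $\pi(Z)$ are within $O((2\sigma)^r)$ of $M^k$ in norm. Both have rank $O(r)$. Hence
$$
\Tr\pi(Z)=\Tr M_0^k+O(r(2\sigma)^r)=\sum_{|\lambda|>\theta}\lambda^k+O(\theta^k).
$$

The integer $\chi_k(1)\chi_k(-1)$ is bounded by $L^{O(1)}$. So $\Phi(X_k)=1$ if it vanishes, and $\Phi(X_k)\ll1/|\Lb|$ otherwise. This proves~(\ref{eq-main}).

Finally,~(\ref{eq-moments}) shows that $\Psi(X_k)<(2\,n!)^{-2}$ outside an event of probability $O(\theta^k)$. Assume this inequality. If $\chi_k$ has no root $\pm1$, every partition of $n$ is the type of a squarefree reduction of $\chi_k$. The Galois group then meets every conjugacy class of $\Sy_n$, so it equals $\Sy_n$ by Jordan's lemma. If $\chi_k$ has a root $\pm1$, every partition of $n-1$ is the type of a squarefree reduction of the cofactor, whose Galois group is therefore $\Sy_{n-1}$.
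\end{proof}

\section{Products of long elementary matrices}\label{sec-long}

For a pair $e$, let $A_e$ be the uniform measure on $\{E_e(a)\mid 1\leq|a|\leq m\}$. For a sequence $\ee=(e_1,\ldots,e_N)$, put $A_\ee=A_{e_1}\cdots A_{e_N}$ and $A_\ee^*=A_{e_N}\cdots A_{e_1}$.

We view the $e_i$ as directed edges, and call \emph{closure} of $\ee$ the set of pairs joined by a directed path. We say that $\ee$ is \emph{of full type} if its closure contains all pairs. If $y$ is one of the $2n$ coordinate lines and hyperplanes, we say that $\ee$ is \emph{of type $y$} if its closure is $\{e\mid E_e(1)\in H_y\}$.

\begin{proposition}\label{pr-long}
Fix $\ee$ and let $m\to+\infty$. Then $\|A_\ee-u\|\to0$ if $\ee$ is of full type, and $\|A_\ee-u_y\|\to0$ if $\ee$ is of type $y$.
\end{proposition}

A bound of the form $1-c$, such as Property (T) provides, would not be enough for Proposition~\ref{pr-main}.

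We begin with the full type, where we also allow $n=2$. Put $\nu=A_\ee A_\ee^*$. Constants in this section depend only on $n$ and $\ee$. The first step is a contraction inequality of the kind used by Eskin and Margulis~\cite{em}.

\begin{lemma}\label{lm-escape}
There exists $c>0$ such that, for $m$ large, we have $\nu^r(g\Lambda)\ll m^{-cr}$ for all $r\geq1$, all $g\in G$ and all subgroups $\Lambda\subset G$ which are not Zariski-dense.
\end{lemma}

\begin{proof}
Let $W$ be the sum of the non-trivial irreducible components of the exterior algebra of $\mathfrak{sl}(n,\Rr)$, with some euclidean norm. The measure $\nu$ is the law of a product $x(\mathbf a)$ of $2N$ elementary matrices, with parameters $\mathbf a\in[-m,m]^{2N}$.

Let $v\in W$ be a unit vector. The root subgroups which occur in the product generate $SL(n,\Rr)$, so the polynomial map $\mathbf a\mapsto x(\mathbf a)v$ is not constant. By compactness of the unit sphere, one of its coordinates $P$ has a non-constant monomial with coefficient $\gg1$ in absolute value. Thus the maximum $P_{\max}$ of $|P|$ on the real cube $[-m,m]^{2N}$ is $\gg m$.

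By the Remez inequality~\cite{remez}, the part of the cube where $|P|\leq\delta P_{\max}$ has relative volume $\ll\delta^{1/\deg P}$. The gradient of $P$ on the cube is $\ll P_{\max}/m$. So a proportion $\ll m^{-c_1}$ of the integral points satisfy $|P|\leq m^{1/2}$, for some $c_1>0$. In all cases, $\|x(\mathbf a)v\|\geq m^{-C}$. For a small fixed $s>0$ and for $m$ large, we deduce
$$
\int\|xv\|^{-s}d\nu(x)\leq m^{-s/2}+O(m^{Cs-c_1})\leq m^{-s/3}.
$$
Iterating, and using Markov's inequality, we get $\nu^r(\{x\mid\|xv\|\leq\|v\|\})\leq m^{-sr/3}$ for all $v\not=0$. It follows that
\begin{equation}\label{eq-vv}
\nu^r(\{x\mid xv=\pm v'\})\leq m^{-sr/3}
\end{equation}
for all non-zero $v,v'\in W$. (If $\|v'\|>\|v\|$, apply the previous bound to $x^{-1}$ and $v'$, using the symmetry of $\nu$.)

Finite subgroups of $G$ have bounded order, so~(\ref{eq-vv}) settles the case of finite $\Lambda$. If $\Lambda$ is infinite, the Lie algebra of its Zariski closure is a non-zero proper rational subspace of $\mathfrak{sl}(n)$. The group $\Lambda$ preserves the integral points of this subspace, hence fixes its Pl\"ucker vector up to sign. Since the subspace is not an ideal, this vector has a non-zero component $v$ in $W$. We conclude by~(\ref{eq-vv}) with $v'=gv$.
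\end{proof}

Recall that a $K$-approximate subgroup is a finite symmetric set $A\ni1$ such that $A^2$ is covered by $K$ translates of $A$. We will use three known results.

\smallskip
\noindent (a) \emph{Quantitative strong approximation}~\cite[Th. 2.3]{breuillard}. If a finite symmetric subset of $G$, with entries bounded by $H\geq2$, generates a Zariski-dense subgroup, then it generates $G_\ell$ for all $\ell>H^{C(n)}$.

\smallskip
\noindent (b) \emph{The weighted Balog--Szemer\'edi--Gowers lemma}~\cite{bg},~\cite[Lemma 1.4.1]{tao}. Let $\omega$ be a symmetric probability measure on a finite group with $\|\omega^2\|_2\geq K^{-1}\|\omega\|_2$, where $K\geq2$. Then some translate of a $K^{O(1)}$-approximate subgroup $A$ with $|A|\leq K^{O(1)}\|\omega\|_2^{-2}$ has measure at least $K^{-O(1)}$.

\smallskip
\noindent (c) \emph{The product theorem}~\cite{bgt,ps}, combined with~\cite{np}. If a generating subset $A$ of $G_\ell$ has at least $\ell^{\delta}$ elements, then $A^j=G_\ell$ for some $j$ bounded in terms of $n$ and $\delta$, provided $\ell$ is large.

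\begin{proof}[Proof of Proposition~\ref{pr-long}]
Assume first that $\ee$ is of full type. Fix a large $m$, let $L$ be large in terms of $m$, and let $q=\ell\ell'$ with distinct $\ell,\ell'\in\Lb$. Put $r=\lfloor c_2\log L/\log m\rfloor$, where $c_2>0$ is small.

Consider the elements $x,x'$ of the support of $\nu^r$ which reduce into a given coset of a proper subgroup of $G_\ell$. The quotients $x^{-1}x'$ have entries bounded by $L^{O(c_2)}$, so by (a) they generate a subgroup which is not Zariski-dense. By Lemma~\ref{lm-escape}, the coset has measure at most $L^{-c_3}$, where $c_3>0$ does not depend on $m$. The same bound holds for all powers of $\nu^r$, and also modulo $\ell'$.

Let $\delta>0$ be small. A probability measure on $G_q$ has $\ell^2$-norm between $|G_q|^{-1/2}$ and $1$. Hence, for some $i\leq2n^2/\delta$, the image $\omega$ of $\nu^{2^ir}$ in $G_q$ satisfies the hypothesis of (b) with $K=L^\delta$. Let $A$ be the resulting approximate subgroup. If $\delta$ is small compared with $c_3$, its projections generate $G_\ell$ and $G_{\ell'}$ and have at least $L^{c_3/2}$ elements. By (c), a bounded power $A_1$ of $A$ maps onto both factors.

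If $A_1^3\cap(1\times G_{\ell'})$ were central, then $A_1$ would define a surjective homomorphism from $G_\ell$ to $PSL(n,\Fp_{\ell'})$, and there is none. So $A_1^5$ contains a non-central conjugacy class of $1\times G_{\ell'}$. This class generates $G_{\ell'}$ and has at least $\ell'$ elements. By (c) again, $A^j=G_q$ for some $j$ bounded independently of $\delta$ and $m$. Consequently $|A|\geq L^{-O(\delta)}|G_q|$, and $|G_q|\|\omega\|_2^2\leq L^{O(\delta)}$.

Non-trivial irreducible representations of $G_q$ have dimension $\gg L$. By Plancherel's formula, the square of the operator norm of $\omega-u$ is therefore $\ll L^{O(\delta)-1}$. This is at most $L^{-1/2}$ if $\delta$ is fixed small enough. Since $\omega-u=(\nu-u)^{2^ir}$ on $G_q$, and $\nu-u$ is self-adjoint, we obtain
\begin{equation}\label{eq-full}
\|A_\ee-u\|^2=\|\nu-u\|\leq m^{-c_4}
\end{equation}
with $c_4>0$ independent of $m$.

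Now let $\ee$ be of type $y$. By symmetry we may take $y$ to be the first coordinate line, so that $H_y=\Zz^{n-1}\rtimes SL(n-1,\Zz)$. The pairs of $\ee$ inside $\{2,\ldots,n\}$ form a sequence of full type for $SL(n-1)$, and $\ee$ also contains a pair $(1,j)$. We must show that $A_\ee A_\ee^*$ has small norm in each non-trivial irreducible unitary representation of $H_y$ modulo $q$.

The characters of $(\Zz/q\Zz)^{n-1}$ which occur in such a representation form a single orbit $\mathcal{O}$, consisting of all characters of some exact order $q'\mid q$. If $q'=1$, we apply~(\ref{eq-full}) to $SL(n-1)$. Otherwise, decompose a unit vector as $f=\sum_{\xi\in\mathcal{O}}f_\xi$. The function $\xi\mapsto\|(A_\ee^*f)_\xi\|$ is bounded pointwise by the image of $\xi\mapsto\|f_\xi\|$ under the action of $A_\ee^*$ on $\ell^2(\mathcal{O})$, and this action factors through $SL(n-1)$. By~(\ref{eq-full}), the vector $A_\ee^*f$ is within $O(m^{-c_4/2})$ of a vector whose components all have norm at most $|\mathcal{O}|^{-1/2}$.

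This bound on the components is preserved by every factor of $A_\ee$. The factor $A_{(1,j)}$ multiplies the component $\xi$ by $(2m)^{-1}\sum_{1\leq|a|\leq m}\xi(E_{1j}(a))$. The mean square of this multiplier over $\mathcal{O}$ is $\ll1/m$, because $q'>2m$ and $\mathcal{O}$ contains at least half of the characters of order dividing $q'$. Hence $\|A_\ee A_\ee^*f\|\ll m^{-c_4/2}+m^{-1/2}$.
\end{proof}

\section{Examples of exact rates}\label{sec-examples}

\begin{proof}[Proof of Theorem~\ref{th-exact}]
Suppose that $\ee$ is not of full type. Then there is a non-empty proper subset $J$ of the indices such that the closure of $\ee$ omits the $|J|(n-|J|)$ pairs going from $J$ to its complement. If fewer than $n$ pairs are omitted, then $|J|$ is $1$ or $n-1$, no other pair is omitted, and $\ee$ is of type $y$ for some $y$. So a uniformly random sequence of $N$ pairs has none of our types with probability at most $2^{n^2}(1-\frac1{n-1})^N$.

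Choose $\eps>0$ with $(1-\frac1{n-1})^{1-\eps}<1-\frac1n$. Put $\beta=2^{n^2+1}(1-\frac1{n-1})^N$, with $N$ so large that
$$
5\beta^{1-\eps}<\tfrac12(1-1/n)^N.
$$
Let $\eta$ be given by Proposition~\ref{pr-main}. Finally, take $m_0\geq2N/\beta$ such that, for $m\geq m_0$, the seminorms in Proposition~\ref{pr-long} are less than $\eta$ for all sequences of length $N$.

Let $\mu$ be the uniform measure on $S$, and expand $\mu^N$. Let $B$ be the contribution of the words which use a letter outside $S_m$, or whose sequence of pairs has none of our types. Its mass is at most $N/m_0+\beta/2\leq\beta$. The rest of $\mu^N$ is a non-negative combination of measures $A_\ee$. Replacing each of them by the corresponding $u$ or $u_y$, we obtain $D$, with a remainder $R$ such that $\|R\|<\eta$. So Proposition~\ref{pr-main} applies.

A coordinate line or hyperplane is fixed by a proportion $1-1/n$ of $S_m$. Therefore
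$$
\varrho^N\geq(1-1/m_0)^N(1-1/n)^N\geq\tfrac12(1-1/n)^N>\theta^N.
$$
On each of the two orbits in $Y$, the operator $\pi(\mu)$ has a non-negative symmetric matrix whose graph is connected and has a loop. If its norm on this orbit is $\varrho$, then $\varrho$ or $-\varrho$ is an eigenvalue. The absolute value of any corresponding eigenvector is then a positive eigenvector for $\varrho$. As usual, this shows that $\varrho$ is simple on this orbit, and the loop shows that $-\varrho$ is not an eigenvalue.

The sum in~(\ref{eq-main}) is thus $\kappa\varrho^k$ plus finitely many terms with $|\lambda|<\varrho$, which we absorb by increasing $\theta$. By the last assertion of Proposition~\ref{pr-main}, the events ``$\chi_k(1)\chi_k(-1)=0$'', ``$\chi_k$ is reducible'' and ``$\Gal(\chi_k)\not=\Sy_n$'' differ by events of probability $O(\theta^k)$.

For $S=S_m$, the coefficient of each $u_y$ in $D$ is at most $(1-1/n)^N$, and the projections $\pi(u_y)$ are mutually orthogonal. So
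$$
(1-1/n)^N\leq\varrho^N\leq(1-1/n)^N+2\beta\leq2(1-1/n)^N.
$$
Since $N$ may be taken arbitrarily large when $m$ is large, we get $\varrho(S_m)\to1-1/n$.
\end{proof}

\begin{example}\label{ex-weights}
Let $y$ be the first coordinate line. Let $\mu_0$ be uniform on $S_1\cap H_y$, let $\mu_1$ be uniform on the rest of $S_1$, and put $\mu=(1-t)\mu_0+t\mu_1$. For all small $t>0$, both probabilities of Theorem~\ref{th-exact} are $\varrho^k+O(\theta^k)$, where $\theta<\varrho=\|\pi(\mu)\|$.

Indeed, the support of $\mu_0$ generates $H_y$ and satisfies the relation $E_{13}(1)=[E_{12}(1),E_{23}(1)]$, of odd length. So some power of $\mu_0$ dominates a positive multiple of a measure $A_\ee$ of type $y$ with $\|A_\ee-u_y\|<1$. It follows that $\|\mu_0^N-u_y\|\to0$. We apply Proposition~\ref{pr-main} with $\eps=1/2$, $\beta=1/400$, $N$ large, $t\leq\beta/N$ and $D=(1-t)^Nu_y$. Then $\pi(D)$ has rank one, and $\theta^N=1/4<(1-t)^N\leq\varrho^N$.
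\end{example}

\begin{example}\label{ex-false}
For every $n\geq3$ there are generating sets for which the rate is not $\varrho$. Let $\Lambda\subset G$ be the image of a free subgroup of $SL(2,\Zz)$ of rank $r$ under the $(n-1)$-st symmetric power. Let $S$ consist of $S_1$, a basis of $\Lambda$ and the inverses of this basis. The eigenvalues of an element of $\Lambda$ have degree at most $2$, so
$$
\proba(\chi_k\text{ is reducible})\geq(2r/|S|)^k,
$$
and $2r/|S|\to1$ as $r\to+\infty$. On the other hand, the symmetric power is irreducible. So the stabilizer in $\Lambda$ of a point of $Y$ is not Zariski-dense in $SL(2)$, and is therefore amenable. By Kesten's formula for free groups, $\varrho\leq|S_1|/|S|+\sqrt{2r-1}/r$, which tends to $0$.
\end{example}

\section{Dependence on the dimension}\label{sec-dim}

For Theorem~\ref{th-dim} we count the large eigenvalues of the walk in congruence quotients. The proof uses Property (T), as do Kassabov's estimates. The mixing time of the transvection walk modulo a prime has been bounded by Ben-Hamou and Overgaard~\cite{bho}, but their bound is polynomial in the prime, whereas a sieve needs a logarithmic dependence.

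\begin{proposition}\label{pr-density}
There is an absolute constant $c>0$ with the following property. Let $S=S_m$ with $m\geq1$, let $L\geq L_0(n)$, and let $q$ be a prime of $\Lb$ or a product of two distinct primes of $\Lb$. For $1\leq d\leq n$, let $\Omega$ be the $G_q$-orbit of the $n\times d$ matrix formed by the first $d$ basis vectors. If $q^d\leq e^{ck/n}$, then the eigenvalues of the averaging operator $M$ on the functions of mean zero on $\Omega$ satisfy
$$
\sum_\lambda|\lambda|^k\ll e^{-ck/n}.
$$
\end{proposition}

\begin{proof}
Write $E_e=E_e(1)$, and let $P_e$ be the projection on the $E_e$-invariant functions. For either sign, $2\langle(1\mp M)f,f\rangle$ is the mean of $\|sf\mp f\|^2$ over $s\in S$. This is at least an absolute constant times the mean of $\|E_ef-f\|^2$ over all pairs $e$. To see this, write $E_e$ as a product of an even number of generators: use $E_e(a)^{-1}E_e(a+1)$ and average over $1\leq a<m$ if $m\geq2$, and use $E_{ij}=[E_{ih},E_{hj}]$ and average over $h$ if $m=1$.

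Apply Property (T) to the copy of $SL(3,\Zz)$ attached to each triple of indices, and average over the triples. We obtain
\begin{equation}\label{eq-kazhdan}
\langle(1\mp M)f,f\rangle\geq\frac{c_1}{n^2}\sum_e\langle(1-P_e)f,f\rangle,
\end{equation}
where $c_1>0$ is absolute.

Next we show that, as $L\to+\infty$, the product $P_eP_{e'}$ differs by $o(1)$ in norm from the projection on the functions invariant under both $E_e$ and $E_{e'}$. It suffices to treat one prime $\ell$, and two matrices which do not commute. If they generate a Heisenberg group, then in an irreducible representation which is non-trivial on the center, the two fixed lines make an angle with cosine $\ell^{-1/2}$. In the other irreducible representations the projections commute. If they generate $SL(2,\Fp_\ell)$, then $E_e(a_1)E_{e'}(a_2)E_e(a_3)E_{e'}(a_4)=1$ has $2\ell-1$ solutions. So $(P_eP_{e'})^2$ has trace at most $2$ in the regular representation, and $\|P_eP_{e'}\|^4\ll1/\ell$ in each non-trivial irreducible representation.

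In particular the $P_e$ commute up to $o(1)$. For a set $\mathcal{R}$ of pairs, let $P_{\mathcal{R}}$ be the product over all pairs, in a fixed order, of $P_e$ if $e\in\mathcal{R}$ and of $1-P_e$ otherwise. These operators add up to $1$, and up to $o(1)$ they are mutually orthogonal projections. Since $E_{ij}=[E_{ih},E_{hj}]$, we have $P_{\mathcal{R}}=o(1)$ unless $\mathcal{R}$, together with the diagonal, is a preorder.

Let $1\leq j\leq n/2$. Let $V_j$ be the sum, over the sets $J$ of $n-j+1$ indices, of the spaces of functions of mean zero invariant under the copy $SL(J)$ of $SL(|J|,\Zz)$. Let $f$ be a unit vector of mean zero orthogonal to $V_j$.

If an equivalence class of the preorder $\mathcal{R}$ contains such a $J$, then Property (T) for $SL(J)$ shows that $P_{\mathcal{R}}$ maps into $V_j$ up to $o(1)$. In that case $\langle P_{\mathcal{R}}f,f\rangle=o(1)$. For any other preorder, each index is inequivalent to at least $j$ others, so at least $jn/2$ pairs lie outside $\mathcal{R}$. Hence the sum in~(\ref{eq-kazhdan}) is at least $jn/2-o(1)$. By the minimax principle, at most $2\dim V_j$ eigenvalues satisfy $|\lambda|>1-c_2j/n$, where $c_2=c_1/3$.

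We have $V_1=0$, and $\dim V_j\ll q^{2dj}$ in general. Indeed, modulo a prime $\ell$, an $SL(J)$-orbit in $\Omega$ is determined up to at most $\ell$ possibilities by the $j-1$ rows outside $J$ and by the span of the rows in $J$, and this span has codimension at most $j-1$ in $\Fp_\ell^d$. Since also $|\Omega|\leq q^{dn}$, we get
$$
\sum_\lambda|\lambda|^k\ll\sum_{1\leq j\leq n/2}q^{d(2j+2)}e^{-c_2jk/n}\leq\sum_{j\geq1}\bigl(q^{4d}e^{-c_2k/n}\bigr)^j.
$$
We may therefore take $c=c_2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-dim}]
The lower bound is the probability that all steps fix the first basis vector.

For the unconditional upper bound, apply Proposition~\ref{pr-density} with $d=n$, so that $\Omega=G_q$, and with $(2L)^{2n}=e^{ck/n}$. The law of $X_k$ modulo $q$ is then at distance at most $(\sum\lambda^{2k})^{1/2}\ll1/L$ from the uniform law in total variation. By Lemma~\ref{lm-chain} for the measure $u$, both $\Phi(X_k)$ and $\Psi(X_k)$ have expectation $\ll L^{-1/2}$. As at the end of Section~\ref{sec-principle}, this gives
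$$
\proba(\Gal(\chi_k)\not=\Sy_n)\ll L^{-1/2}\ll \exp(-ck/(4n^2)).
$$

For the conditional bounds we count roots modulo primes, following the idea of Breuillard and Varj\'u~\cite{bv}, which Eberhard~\cite{eberhard} applied to matrices with independent entries. Let $\tau=c/n$ for $S_m$, and $\tau=\alpha/(n+1)$ for a general $S$. Define $L$ by $(2L)^2=e^{\tau k}$.

Take $(q,d)$ to be $(\ell,1)$, $(\ell\ell',1)$ or $(\ell,2)$. Then $\sum|\lambda|^k\ll L^{-2}$. For $S_m$ this is Proposition~\ref{pr-density}, and in general it follows from the trivial bound $q^{dn}e^{-\alpha k}$. Since $d<n$, the set $\Omega$ consists of all matrices which have rank $d$ modulo each prime factor of $q$. Fix $g\in GL(d,\Zz/q\Zz)$, and take the trace of $M^k$ composed with the right action of $g$. This gives
\begin{equation}\label{eq-frames}
\expect\,|\{V\in\Omega\mid X_kV=Vg\}|=1+O(L^{-2}).
\end{equation}

Let $r_\ell$ be the number of distinct roots of $\chi_k$ in $\Fp_\ell$. For an eigenspace of dimension $j\geq0$ we have
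$$
\frac{\ell^j-1}{\ell-1}-\frac{(\ell^j-1)(\ell^j-\ell)}{(\ell-1)^2(\ell+1)}\leq\min(j,1)\leq\frac{\ell^j-1}{\ell-1}.
$$
The numerators count the non-zero eigenvectors and the independent pairs of eigenvectors. So~(\ref{eq-frames}), summed over scalar $g$, yields $\expect(r_\ell)=1+O(L^{-2})$, and $\expect(r_\ell r_{\ell'})\leq1+O(L^{-2})$ for $\ell\not=\ell'$. The mean $\bar r$ of $r_\ell$ over $\Lb$ therefore satisfies $\expect((\bar r-1)^2)\ll1/|\Lb|$.

If $z\in\Fp_\ell$ is a multiple root of $\chi_k$, then $X_k$ has an invariant plane on which it acts as the scalar $z$ or as a Jordan block. The set in~(\ref{eq-frames}) has at least $\ell(\ell-1)$ elements for the corresponding $g$. So $\chi_k$ has a multiple root in $\Fp_\ell$ with probability $\ll1/L$.

The product of the distinct irreducible factors of $\chi_k$ has discriminant $e^{O(k)}$, which has $O(1)$ prime factors in $\Lb$. Under the Riemann Hypothesis, the prime ideal theorem~\cite{lo} shows that each irreducible factor has on average $1+O(k^2L^{-1/2})$ roots modulo $\ell\in\Lb$. If $\chi_k$ has two distinct irreducible factors, then $\bar r\geq3/2$. If it has a repeated factor, then it has a multiple root in $\Fp_\ell$ for a proportion at least $1/(2n)$ of the primes in $\Lb$. Both events have probability $\ll1/|\Lb|\ll e^{-\tau k/3}$. Since $3(n+1)\leq4n$, the theorem follows after reducing $c$.
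\end{proof}

\appendix
\section{Local densities}

We use the notation $\phi_\ell$, $t_\ell$, $a$, $b$ of Section~\ref{sec-principle}. The first step of the proof below is standard; compare~\cite[App. B]{kowalski}.

\begin{lemma}\label{lm-local}
Let $n\geq3$, $y\in Y$ and $g\in G_\ell$.

\emph{(1)} Let $x$ be uniform in $G_\ell$, or uniform in $H_{y,\ell}\,g$ where $g$ does not fix $y$ modulo $\ell$. Then $\expect(\phi_\ell(x))=O(1/\ell)$ and $\expect(t_\ell(x))=a+O(1/\ell)$.

\emph{(2)} Let $x$ be uniform in $H_{y,\ell}\,g$, where $g$ is the reduction of an element of $G$ which fixes $y$. Then $\phi_\ell(x)=1$ and $\expect(t_\ell(x))=b+O(1/\ell)$.

The implied constants depend only on $n$.
\end{lemma}

\begin{proof}
We may assume that $\ell>n$. First let $2\leq d\leq n$, and let $x$ be uniform among the matrices in $GL(d,\Fp_\ell)$ with a given determinant. There are $\ell^{d-1}$ possible characteristic polynomials. Only $O(\ell^{d-2})$ of them have a multiple factor or a root $\pm1$.

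A squarefree polynomial of type $(d_1,\ldots,d_s)$ corresponds to a single conjugacy class, with centralizer of order $\prod(\ell^{d_i}-1)$. So it occurs with probability $\ell^{1-d}(1+O(1/\ell))$. To count such polynomials, choose one element in each $\Fp_{\ell^{d_i}}^\times$, with prescribed product of norms. There are $\ell^{d-1}(1+O(1/\ell))$ choices, of which $O(\ell^{d-2})$ give a polynomial which is not squarefree. Each squarefree polynomial of this type is obtained $w$ times, where $w$ is the order of the centralizer in $\Sy_d$ of a permutation of this type.

The factorization type of $x$ is therefore distributed like the cycle type in $\Sy_d$, up to $O(1/\ell)$, and $\pm1$ is an eigenvalue with probability $O(1/\ell)$. With $d=n$, this settles the case of $G_\ell$.

For cosets, passing to inverse transposes if necessary, we may assume that $y$ is the line spanned by a vector $v$. The coset $H_{y,\ell}\,g$ is $\{x\mid x^{-1}v=v'\}$, where $v'=g^{-1}v$. The cosets with $v'\notin\Fp_\ell v$ are all conjugate under $H_{y,\ell}$, and their union has density $1-O(1/\ell)$ in $G_\ell$. This proves (1).

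In case (2) we have $xv=\pm v$, and the map induced by $x$ on $\Fp_\ell^n/\Fp_\ell v$ is uniform among those with a given determinant. We apply the first step with $d=n-1$.
\end{proof}

\end{document}
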